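\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intro1}{Theorem \ref{main}}
\newtheorem*{intro2}{Theorem \ref{optimal}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Short proofs of the connectivity of conic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is called $r$-conic when each subcomplex with $r$ or fewer vertices lies in the star of some vertex. Barmak proved that $6^n$-conic complexes are $n$-connected. We prove this in a few lines, with $2^{n+1}+n$ in place of $6^n$, by choosing one cone for each simplex of the $n$-skeleton. The optimal bound $2n+2$ is known to follow from the Nerve lemma. We also give a short direct proof of that bound, in which no nerve appears and only two subcomplexes are considered at a time.
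\end{abstract}

\maketitle

\section{Introduction}

Let $r\ge 0$ and let $K$ be a simplicial complex, finite or not. Following Barmak \cite{Bar}, we call $K$ \textit{$r$-conic} if for each subcomplex $L$ with no more than $r$ vertices there is a vertex of $K$ whose closed star contains $L$. The motivating examples are the $r$-ample complexes of Even-Zohar, Farber and Mead \cite{EZFM}, who conjectured that enough ampleness forces any prescribed degree of connectivity. The main theorem of \cite{Bar} settles this: for $n\ge 1$, a $6^n$-conic complex is $n$-connected. A later version of that paper has $5^n$. The proof in \cite{Bar} approximates a map on a fine triangulation of $S^n$ and then coarsens the triangulation by local moves, which are justified with PL topology and shellability.

The simplest proof we know of in the literature is also due to Barmak \cite{Bar2}, and it gives the optimal bound $2n+2$. There $K$ is covered by the stars of all its vertices. An intersection of $t$ stars is shown to be $(2n+2-t)$-conic, and its connectivity is estimated by induction on $n$. The nerve of the cover is shown to be highly connected, and the conclusion comes from the connectivity version of the Nerve lemma \cite[Theorem 10.6]{Bjo}. Kahle \cite{Kah} had used this scheme for clique complexes, and Barmak and Farber \cite{BF} have recently used it under a weaker hypothesis.

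For finite complexes the bound $2n+2$ is older, in a different language. A finite complex is $r$-conic precisely when the domination parameter $\tilde\gamma$ of Aharoni and Berger is greater than $r$, and the bound is then a result of \cite{AB} (see \cite[Section 3]{Tay} for the formulation). The case of clique complexes goes back to Chudnovsky \cite{Chu} and Meshulam \cite{Mes}. Kim and Kim \cite{KK} prove the homological statement by induction on minimal non-faces and the Mayer-Vietoris sequence. Taylan \cite{Tay} obtains the homotopical one by adding the theorems of van Kampen and Hurewicz.

In this article we give a direct proof of Barmak's theorem, in the following form.

\begin{intro1}
Let $n\ge 0$. Every $(2^{n+1}+n)$-conic simplicial complex is $n$-connected. In particular, for $n\ge 1$ every $6^n$-conic simplicial complex is $n$-connected.
\end{intro1}

The proof makes no use of nerves, homology, special triangulations or induction on the connectivity. We choose one vertex for each simplex of the $n$-skeleton, and these choices give a null-homotopy of the whole skeleton at once. The homotopy is built as in the classical Carrier lemma \cite[Lemma 10.1]{Bjo}. Nested families of highly connected subcomplexes are used in a similar way in the study of coboundary expansion \cite{LMM}.

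The Nerve lemma is not needed for the optimal bound either. By a second argument, independent of the first, we prove

\begin{intro2}
Let $n\ge -1$. Every $(2n+2)$-conic simplicial complex is $n$-connected.
\end{intro2}

Here we interpolate between $K$ and the star of one vertex with certain subcomplexes $K_W$, and push a sphere down through them. Deforming spheres into a fixed subcomplex is a standard strategy (see \cite[Section 2.1]{HV}), and we check conicity of an intersection in the same way as \cite{Bar2}. The choice of the $K_W$ is what allows a single intersection of two subcomplexes to replace the multiple intersections and the nerve. The same proof gives the criterion of \cite{BF}.

As explained above, the statements are known. What we believe to be new are the two proofs.

\section{Nested cones and $n$-connectivity}

We regard simplices as finite sets of vertices, and we count $\emptyset$ as a simplex of every complex. A complex is non-empty if it has a vertex. We do not distinguish a complex from its geometric realization. The closed star of a vertex $v$ is $\st_K(v)=\{\sigma\in K : \sigma\cup\{v\}\in K\}$. A \textit{cone} with apex $v$ is a complex which coincides with the star of its vertex $v$. Stars are cones, and cones are contractible. We write $K(U)$ for the full subcomplex spanned by a set $U$ of vertices, and $K^{(n)}$ for the $n$-skeleton. Applying the definition of conicity to $L=\{\emptyset\}$, we see that an $r$-conic complex is non-empty.

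A space $X$ is $n$-connected if it is non-empty and every map $S^k\to X$ with $0\le k\le n$ is null-homotopic or, equivalently, extends to $D^{k+1}$. Thus $(-1)$-connected means non-empty. The only theorem we quote in this section and the next is simplicial approximation \cite[Chapter 3]{Spa}: every map $S^k\to K$ is homotopic to a map into a finite subcomplex of $K^{(k)}$.

\begin{teo}\label{main}
Let $n\ge 0$. Every $(2^{n+1}+n)$-conic simplicial complex is $n$-connected. In particular, for $n\ge 1$ every $6^n$-conic simplicial complex is $n$-connected.
\end{teo}

\begin{proof}
Let $K$ be $(2^{n+1}+n)$-conic. We choose a vertex $a_\sigma\in K$ for each simplex $\sigma\in K^{(n)}$, by increasing dimension and starting with $\sigma=\emptyset$. The set
$$U_\sigma=\sigma\cup\{a_\tau : \tau\subsetneq\sigma\}$$
has at most $(n+1)+(2^{n+1}-1)=2^{n+1}+n$ elements, so we can take $a_\sigma$ with $K(U_\sigma)\leqslant \st_K(a_\sigma)$. Then $C_\sigma=K(U_\sigma\cup\{a_\sigma\})$ is a cone with apex $a_\sigma$. It contains $\sigma$ and $a_\emptyset$. It also contains $C_\tau$ for every $\tau\subsetneq \sigma$, since $U_\tau\cup\{a_\tau\}\subseteq U_\sigma$.

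Put $H(x,0)=x$ and $H(x,1)=a_\emptyset$ for $x\in K^{(n)}$. We extend $H$ over the prisms $\sigma\times I$, again by increasing dimension, so that $H(\sigma\times I)\subseteq C_\sigma$. When we reach $\sigma$, the map is already defined on the boundary of the ball $\sigma\times I$ and sends it into $C_\sigma$. It extends to the ball because $C_\sigma$ is contractible. Hence the inclusion $K^{(n)}\hookrightarrow K$ is null-homotopic, and by simplicial approximation $K$ is $n$-connected.

Finally, $2^{n+1}+n\le 5^n\le 6^n$ for $n\ge 1$. Indeed, the first inequality is an equality for $n=1$, and its left side at most doubles when $n$ increases by one.
\end{proof}

\begin{ej}
Let $n=1$. Each vertex $x$ is joined to the base vertex $a_\emptyset$ by the path $x,a_x,a_\emptyset$. An edge $\{x,y\}$ together with the paths of its two ends forms a closed path on at most five vertices, and this is filled by the cone with apex $a_{\{x,y\}}$.
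\end{ej}

\section{Deformation into a star and the optimal bound}

\begin{defi}
Let $K$ be a simplicial complex and fix a vertex $v\in K$. For a set $W$ of vertices of $K$ we define the subcomplex
$$K_W=\{\sigma\in K : (\sigma\smallsetminus W)\cup\{v\}\in K\}.$$
\end{defi}

Note that $K_\emptyset=\st_K(v)$ and that $K(W)\leqslant K_W$. Moreover, for every vertex $w$,
\begin{equation}\label{step}
K_{W\cup\{w\}}\leqslant K_W\cup \st_K(w).
\end{equation}
Indeed, a simplex which contains $w$ lies in $\st_K(w)$, and for any other simplex the conditions defining $K_{W\cup\{w\}}$ and $K_W$ are the same.

\begin{lema}\label{intersection}
Let $r\ge 0$ and let $K$ be $(r+2)$-conic. Then $S=K_W\cap\st_K(w)$ is $r$-conic for every set of vertices $W$ and every vertex $w$.
\end{lema}

\begin{proof}
Let $L\leqslant S$ have at most $r$ vertices. The sets
$$\sigma,\qquad \sigma\cup\{w\},\qquad (\sigma\smallsetminus W)\cup\{v\}\qquad (\sigma\in L)$$
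form a subcomplex $L'$ of $K$ with at most $r+2$ vertices. Take a vertex $u$ with $L'\leqslant\st_K(u)$. For every $\sigma\in L$ we have $\sigma\cup\{w,u\}\in K$, so $\sigma\cup\{u\}\in\st_K(w)$. We also have $(\sigma\smallsetminus W)\cup\{v,u\}\in K$, so $\sigma\cup\{u\}\in K_W$. Therefore $\sigma\cup\{u\}\in S$. The case $\sigma=\emptyset$ says that $u$ is a vertex of $S$, and thus $L\leqslant\st_S(u)$.
\end{proof}

The next lemma is standard (compare \cite[Lemma 10.3]{Bjo}). We include its proof to keep the argument self-contained.

\begin{lema}\label{push}
Let $0\le k\le n$ and let $A,C$ be subcomplexes of a complex, with $C$ contractible and $S=A\cap C$ $(n-1)$-connected. Then every map $S^k\to A\cup C$ is homotopic in $A\cup C$ to a map into $A$.
\end{lema}

\begin{proof}
Let $D=S\cup C^{(n)}$. By simplicial approximation we may assume that the image lies in $A\cup D$. Since $S$ is $(n-1)$-connected, the identity of $S$ extends, simplex by simplex, to a map $\rho:D\to S$. Since $C$ is contractible, the stationary homotopy on $S$ extends, prism by prism, to a homotopy in $C$ from the inclusion of $D$ to $\rho$. As $A\cap D=S$, we can keep $A$ fixed during this homotopy, which then carries $A\cup D$ into $A$.
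\end{proof}

\begin{teo}\label{optimal}
Let $n\ge -1$. Every $(2n+2)$-conic simplicial complex is $n$-connected.
\end{teo}

\begin{proof}
We use induction on $n$. A $0$-conic complex is non-empty, which is the case $n=-1$. Let $n\ge 0$, let $K$ be $(2n+2)$-conic and fix a vertex $v$. A map $f:S^k\to K$ with $k\le n$ is homotopic to a map into a finite subcomplex, hence to a map into $K_W$ for some finite $W$. Choose such a $W$ of least cardinality.

Suppose $w\in W$ and put $W'=W\smallsetminus\{w\}$. By \eqref{step}, $K_W\leqslant K_{W'}\cup\st_K(w)$. The complex $K_{W'}\cap\st_K(w)$ is $2n$-conic by Lemma \ref{intersection}, so it is $(n-1)$-connected by induction. By Lemma \ref{push}, $f$ is homotopic to a map into $K_{W'}$, contrary to the choice of $W$. Thus $W=\emptyset$. Since $K_\emptyset=\st_K(v)$ is contractible, $f$ is null-homotopic.
\end{proof}

In particular $6$-conicity implies $2$-connectivity, so Theorem \ref{optimal} also contains the result of \cite{Bar} on $8$-conic complexes.

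\begin{ej}
As observed in \cite{Bar}, the bound cannot be lowered. The join of $n+1$ copies of $S^0$ is an $n$-sphere with $2n+2$ vertices. A subcomplex with at most $2n+1$ vertices misses some vertex, and then it lies in the star of the opposite one.
\end{ej}

\begin{obs}
Barmak and Farber \cite[Section 2]{BF} say that $K$ has property $Q_n$ if each subcomplex with at most $2n+2$ vertices and at most $3^{n+1}$ simplices, counting $\emptyset$, lies in the star of a vertex. They deduce from the Nerve lemma that $Q_n$ implies $n$-connectivity. Our proof gives this as well. In Lemma \ref{intersection} the complex $L'$ has at most three times as many simplices as $L$. So if $K$ has property $Q_n$ with $n\ge 0$, then $K_W\cap\st_K(w)$ has property $Q_{n-1}$. Since $Q_{-1}$ means non-empty, the induction in Theorem \ref{optimal} goes through unchanged.
\end{obs}

\section{Connectivity of ample and random complexes}

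We finish by recovering the applications of \cite{Bar}. A non-empty complex $K$ is \textit{$r$-ample} if, given a set $U$ of at most $r$ vertices and a subcomplex $L\leqslant K(U)$, some vertex outside $U$ has a link which meets $K(U)$ exactly in $L$. The choice $L=K(U)$ shows that such a complex is $r$-conic. Hence either of our two theorems proves the conjecture of \cite{EZFM}.

Now fix $0<p\le P<1$. A random complex in the \textit{medial regime} on $N$ possible vertices is built by increasing dimension: each non-empty simplex $\sigma$ whose boundary is already present is added independently with a probability $p_\sigma\in[p,P]$. By \cite[Proposition 5.1]{EZFM}, for each fixed $r\ge 1$ this complex is $r$-ample with probability tending to $1$ as $N\to\infty$. Taking $r=2^{d+1}+d$ and applying Theorem \ref{main}, we obtain

\begin{coro}[Barmak \cite{Bar}]
For each fixed $d\ge 0$, a random complex in the medial regime is $d$-connected with probability tending to $1$ as $N\to\infty$.
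\end{coro}

\end{document}
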